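\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Rr}{\mathrel{\mathcal{R}}}
\newcommand{\Lr}{\mathrel{\mathcal{L}}}
\newcommand{\pol}[1]{\mathit{Pol}(#1)}
\newcommand{\bpol}[1]{\mathit{BPol}(#1)}

\begin{document}

\title[Level one in group-based hierarchies]{A short proof for level one in group-based concatenation hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gs$ be a prevariety of group languages and let $\Gs^+$ be its well-suited extension. Place and Zeitoun characterized each of the classes $\bpol{\Gs}$ and $\bpol{\Gs^+}$ by a single equation. We prove both theorems, in full generality, by one short and self-contained argument. We read words with a finite automaton and show that inserting a loop into a run can change its image in the monoid only by creating a new short subword of transitions. The pigeonhole principle and a maximal choice then yield the required Boolean combination.
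\end{abstract}

\maketitle

\section{Introduction}

Many classes of regular languages are described by an equation: a language is in the class exactly when its syntactic monoid satisfies the equation. Classical examples are the theorems of Simon~\cite{Simon} on piecewise testable languages and of Knast~\cite{Knast} on languages of dot-depth one. The equation provides a membership test, while its proof explains how to write a language that passes the test in the required form. It is therefore worth making such proofs as simple as possible.

Both examples are the first level of a \emph{concatenation hierarchy}. Starting from a class $\Cs$, called the basis, this level is the class $\bpol{\Cs}$ of Boolean combinations of products $L_0a_1L_1\cdots a_nL_n$, where the $a_i$ are letters and the $L_i$ are in $\Cs$. Place and Zeitoun~\cite{PZ22} dealt with every basis that is either a prevariety $\Gs$ of \emph{group languages} or its extension $\Gs^+$ by the language $\{\veps\}$. They gave an equation for $\bpol{\Gs}$ and another for $\bpol{\Gs^+}$, and these reduce membership for the two classes to separation for $\Gs$. The theorems of Simon and Knast correspond to $\Gs=\{\emptyset,A^*\}$.

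We give a new proof of these two characterizations (Theorems~\ref{thm:g} and~\ref{thm:gp} below), with unchanged hypotheses and conclusions. We read words with a finite automaton whose transitions consume short blocks of letters. The \emph{profile} of a run is the set of its short subwords, the run being viewed as a sequence of transitions. There are three steps. First, the equation implies that inserting a loop into a run preserves its image in the monoid, unless the profile grows. Second, every run is obtained by inserting loops into a run of bounded length with the same profile. Third, among the bounded runs that produce a given word in this way, any one with a \emph{maximal} profile has the same image as the word. The two theorems differ only in the choice of the automaton.

Let us compare this with earlier proofs. In~\cite{PZ22}, each class is handled by its own inductive construction of covers. The argument calls on the characterization of polynomial closure, on a concatenation principle for $\bpol{\Cs}$, and on a version of Higman's lemma for group languages. The recent paper~\cite[Section~10]{PZ26} derives both theorems from a characterization of $\bpol{\Cs}$ for general bases, a much stronger result whose proof takes several sections. We need none of these tools. For the particular case of dot-depth one, Kufleitner and Lauser~\cite{KL} gave a direct proof that extends Kl\'ima's proof~\cite{Klima} of Simon's theorem. They mark factors in two words, transfer the marks from each word to the other, and check that the marked factors are ordered and overlap in the same way. This comparison disappears here, because we only compare a run with one of its subwords. Moreover, the maximal choice allows the automaton to be nondeterministic, so we never have to cut a word into blocks in a canonical way.

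Several ingredients are borrowed. Lemma~\ref{lem:insert} adapts to loops the step of Simon's proof~\cite{Simon} in which one letter is inserted. Working with paths, and with states that carry idempotents, comes from the approach by graphs and categories~\cite{KnastGraph,Straubing,Therien,Tilson}. Lemma~\ref{lem:absorb} is the usual way of applying an equation of this shape, see~\cite[Lemma~17]{KL} and~\cite{PZ22}. Lemma~\ref{lem:drop} is a form of the fact, central in~\cite{Klima,KL}, that a change of $\mathcal{R}$-class occurs at a first occurrence. Chains of insertions were used to study Boolean combinations in~\cite{Stern,GS}, and Zetzsche~\cite{Zetzsche} orders words by the subword relation on their runs. The two insertions in Proposition~\ref{prop:nec} are those of~\cite{PZ22}, and our guards play the role of the guarded decompositions of that paper. Our contribution is the way these ideas are assembled in Proposition~\ref{prop:suf}. Everything that we use is proved below.

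\smallskip

Section~\ref{sec:prelims} contains the definitions, and Section~\ref{sec:loops} the argument common to both theorems. We apply it to $\bpol{\Gs}$ in Section~\ref{sec:g} and to $\bpol{\Gs^+}$ in Section~\ref{sec:gp}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Words, regular languages and classes}

Throughout, $A$ is a finite alphabet, $\veps$ is the empty word and $A^+=A^*\setminus\{\veps\}$. A \emph{subword} of a finite sequence is obtained by erasing some of its terms, at arbitrary positions.

\smallskip\noindent{\bf Monoids.}
All monoids other than $A^*$ are finite. Given a monoid $M$, we write $E(S)$ for the set of idempotents of a subset $S\subseteq M$, and $\omega$ for a positive integer such that $s^\omega$ is idempotent for all $s\in M$. We write $s\Rr t$ when $sM=tM$, and $s\Lr t$ when $Ms=Mt$. A morphism $\alpha:A^*\to M$ \emph{recognizes} the languages $\alpha\inv(F)$ with $F\subseteq M$.

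\smallskip\noindent{\bf Classes.}
A \emph{prevariety} is a set of regular languages that contains $\emptyset$ and is closed under Boolean operations and under the quotients $L\mapsto\{w\mid xwy\in L\}$. A \emph{group language} is one that some morphism into a finite group recognizes. If $\Gs$ is a prevariety of group languages, its \emph{well-suited extension} is
\[
\Gs^+=\{L\cap A^+\mid L\in\Gs\}\cup\{L\cup\{\veps\}\mid L\in\Gs\}.
\]
In particular, $\Gs\subseteq\Gs^+$ and $\{\veps\}\in\Gs^+$.

\subsection{Polynomial and Boolean closure}

A \emph{marked product} over a class $\Cs$ is a language $L_0a_1L_1\cdots a_nL_n$ with $n\geq0$, $L_i\in\Cs$ and $a_i\in A$. The finite unions of such products form the class $\pol{\Cs}$, and their Boolean combinations form the class $\bpol{\Cs}$.

\subsection{Morphisms and pairs}

A \emph{$\Cs$-morphism} is a surjective morphism from $A^*$ onto a finite monoid that recognizes only languages of $\Cs$. Given a morphism $\alpha:A^*\to M$, we call $(q,s)\in M^2$ a \emph{$\Gs$-pair} if no language of $\Gs$ contains $\alpha\inv(q)$ and is disjoint from $\alpha\inv(s)$. The following facts are standard.

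\begin{lemma}\label{lem:pairs}
Let $\Gs$ be a prevariety of group languages and $\alpha:A^*\to M$ a morphism.
\begin{enumerate}
\item Any finitely many languages of $\Gs$ are recognized by a common $\Gs$-morphism onto a group.
\item If $\beta$ is a $\Gs$-morphism and $(q,s)$ is a $\Gs$-pair, then $\beta(u)=\beta(v)$ for some $u\in\alpha\inv(q)$ and $v\in\alpha\inv(s)$.
\item There is a $\Gs$-morphism $\beta$ onto a group such that $(\alpha(u),\alpha(v))$ is a $\Gs$-pair whenever $\beta(u)=\beta(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the given languages have finitely many quotients. Belonging to the same ones among these quotients is a congruence of finite index on $A^*$, whose classes are in $\Gs$. If $n$ is the product of the orders of groups recognizing the languages, then $w^n$ is congruent to $\veps$ for every $w$. Hence the classes form a group. For (2), the language $\beta\inv(\beta(\alpha\inv(q)))\in\Gs$ contains $\alpha\inv(q)$, so it meets $\alpha\inv(s)$. For (3), choose a separating language in $\Gs$ for each element of $M^2$ that is not a $\Gs$-pair, and apply (1) to these languages.
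\end{proof}

\section{Inserting loops}\label{sec:loops}

In this section, we fix a prevariety of group languages $\Gs$, a surjective morphism $\alpha:A^*\to M$ and a set $I$ of idempotents of $M$. We study the following condition:
\begin{equation}\label{eq:main}
\begin{array}{c}
(eqfre)^{\omega}(esfte)^{\omega+1}=(eqfre)^{\omega}qft(esfte)^{\omega}\\[2pt]
\text{for all $e,f\in I$, all $r,t\in M$ and all $\Gs$-pairs $(q,s)$.}
\end{array}
\end{equation}
Later, $I$ will be $\{1_M\}$ for $\bpol{\Gs}$, and $E(\alpha(A^+))$ for $\bpol{\Gs^+}$.

\subsection{Obtaining the equation}

Let $\beta:A^*\to G$ be a $\Gs$-morphism onto a group. We call a word $h$ an \emph{anchor} of a language $K$ if
\[
ww'\in K\ \Rightarrow\ wzw'\in K\qquad\text{for all $w,z\in A^*h$ and $w'\in A^*$ such that $\beta(z)=1_G$.}
\]

\begin{proposition}\label{prop:nec}
Let $\Kb$ be a finite set of languages such that every language recognized by $\alpha$ is a Boolean combination of members of $\Kb$. If each $e\in I$ has a preimage $h_e\in\alpha\inv(e)$ that is an anchor of all members of $\Kb$, then~\eqref{eq:main} holds.
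\end{proposition}

\begin{proof}
Let $e,f,q,r,s,t$ be as in~\eqref{eq:main}. Choose preimages of $q$ and $s$ with the same image under $\beta$, by Lemma~\ref{lem:pairs}(2), and append $h_f$ to them to get words $u$ and $x$. Append $h_e$ to preimages of $r$ and $t$ to get words $v$ and $y$. Thus $\beta(u)=\beta(x)$, and $\alpha$ maps $u,v,x,y$ to $qf,re,sf,te$. Let $n=\omega|G|$ and, for $i\geq1$, let
\[
w_i=h_e(uv)^{in}(xy)^{in+1}\ \text{ if $i$ is odd},\qquad
w_i=h_e(uv)^{in}uy(xy)^{in}\ \text{ if $i$ is even}.
\]
Then $\alpha(w_i)$ is the left side of~\eqref{eq:main} for odd $i$, and the right side for even $i$. We obtain $w_{i+1}$ from $w_i$ by inserting
\[
\begin{array}{lll}
(uv)^nuy(xy)^{n-1}&\text{after the prefix }h_e(uv)^{in}&\text{if $i$ is odd},\\[2pt]
v(uv)^{n-1}(xy)^nx&\text{after the prefix }h_e(uv)^{in}u&\text{if $i$ is even}.
\end{array}
\]
Both inserted words have image $1_G$, since $\beta(u)=\beta(x)$ and $|G|$ divides $n$. The inserted word and the prefix both end with $h_e$ in the first case, and with $h_f$ in the second. Hence $w_i\in K$ implies $w_{i+1}\in K$ for all $K\in\Kb$. As $\Kb$ is finite, $w_i$ and $w_{i+1}$ belong to the same members of $\Kb$ for large $i$, and then $\alpha(w_i)=\alpha(w_{i+1})$.
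\end{proof}

\subsection{Using the equation}

We now let $\beta:A^*\to G$ be given by Lemma~\ref{lem:pairs}(3).

An \emph{automaton} has a finite set of states $Q$, an initial state $\iota$, and finitely many transitions $(p,w,p')\in Q\times A^*\times Q$. It need not be deterministic. A \emph{path} is a sequence of consecutive transitions, and there is an empty path at each state. The \emph{label} of a path $\pi$ is the concatenation of the words on its transitions. We write $\alpha(\pi)$ and $\beta(\pi)$ for the images of this label. A \emph{run} is a path starting at $\iota$, and a \emph{loop} at $p$ is a path from $p$ to $p$. Let $L_p$ be the set of labels of loops at $p$. For a run $\pi=(p_0,w_1,p_1)\cdots(p_{n-1},w_n,p_n)$, we define
\[
\up\pi=L_{p_0}w_1L_{p_1}\cdots w_nL_{p_n}.
\]
The automaton is \emph{$I$-guarded} if each state $p$ carries an idempotent $e_p\in M$, its \emph{guard}, and:
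\begin{enumerate}
\item[(a)] every word is the label of a run;
\item[(b)] $e_\iota=1_M$, and $\alpha(w)e_{p'}=\alpha(w)$ for every transition $(p,w,p')$;
\item[(c)] if $\lambda$ is a nonempty loop at $p$, then $e_p\in I$ and $\beta(\lambda)=1_G$.
\end{enumerate}

\begin{proposition}\label{prop:suf}
Assume that~\eqref{eq:main} holds, and consider an $I$-guarded automaton. Every language recognized by $\alpha$ is a Boolean combination of languages $\up\pi$, where $\pi$ is a run.
\end{proposition}

We prove this in the rest of the section. The \emph{value} of a path $\pi$ from $p$ to $p'$ is $[\pi]=e_p\alpha(\pi)$. By~(b), we have $[\pi]=e_p[\pi]e_{p'}$. It follows that $[\pi\rho]=[\pi][\rho]$ whenever $\pi\rho$ is a path. Moreover, $[\pi]=\alpha(\pi)$ when $\pi$ is a run. The \emph{profile} $P(\pi)$ is the set of subwords of $\pi$ of length at most $2|M|$. These subwords are sequences of transitions, and need not be paths.

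\begin{lemma}\label{lem:insert}
Let $\pi\lambda\rho$ be a path in which $\lambda$ is a loop. If $P(\pi\lambda\rho)=P(\pi\rho)$, then $[\pi\lambda\rho]=[\pi\rho]$.
\end{lemma}

Let us first see how this lemma yields the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:suf}]
For runs $\pi$ and $\rho$, write $\pi\preceq\rho$ if they end in the same state and $\pi$ is a subword of $\rho$. This relation is transitive. It holds exactly when $\rho$ is obtained by inserting a possibly empty loop at each successive state of $\pi$. So $\up\pi$ is the set of labels of the runs $\rho\succeq\pi$. If $\pi\preceq\rho$, then $P(\pi)\subseteq P(\rho)$. Inserting the loops one at a time, we get from Lemma~\ref{lem:insert} that
\begin{equation}\label{eq:same}
\pi\preceq\rho\ \text{ and }\ P(\pi)=P(\rho)\quad\Longrightarrow\quad\alpha(\pi)=\alpha(\rho).
\end{equation}

Call a run \emph{reduced} if no two of its prefixes have both the same last state and the same profile. There are finitely many states and profiles, so the set $\Pi$ of reduced runs is finite. A run that is not reduced has the form $\rho_1\lambda\rho_2$, where $\lambda$ is a nonempty loop and $P(\rho_1\lambda)=P(\rho_1)$. The shorter run $\rho_1\rho_2$ then has the same profile. By iterating, we see that for every run $\rho$, there is $\pi\in\Pi$ with $\pi\preceq\rho$ and $P(\pi)=P(\rho)$.

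For $w\in A^*$, let $\Pi_w=\{\pi\in\Pi\mid w\in\up\pi\}$. This set is nonempty by~(a). Let $\pi$ be any member of $\Pi_w$ whose profile is maximal for inclusion. We claim that $\alpha(w)=\alpha(\pi)$. Indeed, $w$ labels a run $\rho\succeq\pi$, and there is $\pi'\in\Pi$ with $\pi'\preceq\rho$ and $P(\pi')=P(\rho)$. Then $\pi'\in\Pi_w$ and $P(\pi)\subseteq P(\rho)=P(\pi')$. Maximality gives $P(\pi)=P(\rho)$, and the claim follows from~\eqref{eq:same}.

Thus $\alpha(w)$ depends only on $\Pi_w$, that is, on which of the finitely many languages $\up\pi$ with $\pi\in\Pi$ contain $w$. This proves the proposition.
\end{proof}

The proof of Lemma~\ref{lem:insert} takes two preparatory steps. The first is the only place where we use~\eqref{eq:main}.

\begin{lemma}\label{lem:absorb}
Let $\pi\lambda_1\lambda_2\rho$ be a path in which $\lambda_1\lambda_2$ is a loop. If $[\pi\lambda_1]\Rr[\pi]$ and $[\lambda_2\rho]\Lr[\rho]$, then $[\pi\lambda_1\lambda_2\rho]=[\pi\rho]$.
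\end{lemma}

\begin{proof}
We may assume that $\lambda_1\lambda_2$ is nonempty. Let $e$ and $f$ be the guards of the first and last states of $\lambda_1$. Applying~(c) to $\lambda_1\lambda_2$ and $\lambda_2\lambda_1$ gives $e,f\in I$. Let $x=[\pi]$, $y=[\rho]$, $q=\alpha(\lambda_1)$ and $t=\alpha(\lambda_2)$. We have $xe=x$, $ey=y$, $[\lambda_1]=eqf$ and $[\lambda_2]=ft$.

The first hypothesis gives $r\in M$ with $xeqfr=x$, whence $x(eqfre)=x$. The second gives $s_0\in M$ with $s_0fty=y$. Let $u\in\alpha\inv(s_0f)$, let $z$ be the label of $\lambda_2$, and put $v=(uz)^{|G|-1}u$ and $s=\alpha(v)$. Then $sf=s$ and $sty=(s_0ft)^{|G|}y=y$, whence $(esfte)y=y$. Moreover, $\beta(v)=\beta(\lambda_2)\inv=\beta(\lambda_1)$ by~(c), so $(q,s)$ is a $\Gs$-pair by the choice of $\beta$. Multiplying~\eqref{eq:main} by $x$ on the left and by $y$ on the right gives $xy=xqfty$. This is the desired equality.
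\end{proof}

\begin{lemma}\label{lem:drop}
Let $\pi$ be a path and $\theta$ a transition.
\begin{enumerate}
\item If $\pi\theta$ is a path and $[\pi\theta]\Rr[\pi]$ fails, then $\pi$ has a subword $\sigma$ with $|\sigma|<|M|$ such that $\sigma\theta$ is not a subword of $\pi$.
\item If $\theta\pi$ is a path and $[\theta\pi]\Lr[\pi]$ fails, then $\pi$ has a subword $\sigma$ with $|\sigma|<|M|$ such that $\theta\sigma$ is not a subword of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use only the multiplicativity of values and Lemma~\ref{lem:absorb}. Both are left-right symmetric, so it is enough to prove (1). As a prefix $\pi'$ of $\pi$ grows, the set $[\pi']M$ can only shrink. Let $\sigma$ be the subword of $\pi$ made of the transitions at which it shrinks strictly. Then $|\sigma|<|M|$. We show by induction on the length of $\pi$ that $\sigma\theta$ is not a subword of $\pi$.

Let $\pi_0$ be the shortest prefix of $\pi$ with $[\pi_0]\Rr[\pi]$. No proper prefix of $\pi_0$ has $\sigma$ as a subword. This is vacuous if $\pi_0$ is empty. Otherwise, it is the induction hypothesis, applied to the last transition of $\pi_0$ and the path that precedes it.

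Suppose that $\sigma\theta$ is a subword of $\pi$. Then $\pi=\pi'\theta\pi''$, where $\pi_0$ is a prefix of $\pi'$. Therefore $[\pi']\Rr[\pi'\theta]\Rr[\pi]$. Both $\pi'$ and $\pi$ end at the source of $\theta$, so $\theta\pi''$ is a loop. Lemma~\ref{lem:absorb}, with $\lambda_1=\theta\pi''$ and with $\lambda_2$ and $\rho$ empty, gives $[\pi]=[\pi']$. Hence $[\pi\theta]=[\pi'\theta]\Rr[\pi]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
Write $\lambda=\lambda_1\lambda_2$, where $\lambda_1$ is the longest prefix such that $[\pi\lambda_1]\Rr[\pi]$. By Lemma~\ref{lem:absorb}, it suffices to show that $[\lambda_2\rho]\Lr[\rho]$. Suppose that this fails, and write $\lambda_2=\mu\lambda_3$, where $\lambda_3$ is the longest suffix such that $[\lambda_3\rho]\Lr[\rho]$. Then $\mu$ is nonempty. Let $\theta$ and $\theta'$ be its first and last transitions.

By maximality of $\lambda_1$ and $\lambda_3$, Lemma~\ref{lem:drop} applies to $\pi\lambda_1\theta$ and to $\theta'\lambda_3\rho$. It gives subwords $\sigma$ of $\pi\lambda_1$ and $\sigma'$ of $\lambda_3\rho$, both shorter than $|M|$, such that
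\begin{equation}\label{eq:not}
\text{$\sigma\theta$ is not a subword of $\pi$}\qquad\text{and}\qquad\text{$\theta'\sigma'$ is not a subword of $\rho$.}
\end{equation}
Let $\nu=\theta=\theta'$ if $\mu$ is a single transition, and $\nu=\theta\theta'$ otherwise. Then $\sigma\nu\sigma'\in P(\pi\lambda\rho)=P(\pi\rho)$. Consider an occurrence of $\sigma\nu\sigma'$ in $\pi\rho$. If the first term of $\nu$ falls in $\pi$, then $\sigma\theta$ is a subword of $\pi$. If it falls in $\rho$, then $\theta'\sigma'$ is a subword of $\rho$. Both cases contradict~\eqref{eq:not}.
\end{proof}

\section{Group languages}\label{sec:g}

We come to the first characterization of Place and Zeitoun~\cite[Section~3]{PZ22}.

\begin{theorem}\label{thm:g}
For a prevariety of group languages $\Gs$, a surjective morphism $\alpha:A^*\to M$ is a $\bpol{\Gs}$-morphism if and only if
\begin{equation}\label{eq:g}
(qr)^{\omega}(st)^{\omega+1}=(qr)^{\omega}qt(st)^{\omega}\quad\text{for all $r,t\in M$ and all $\Gs$-pairs $(q,s)$.}
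\end{equation}
\end{theorem}

\begin{proof}
Condition~\eqref{eq:g} is~\eqref{eq:main} for $I=\{1_M\}$.

Let $\alpha$ be a $\bpol{\Gs}$-morphism. The languages it recognizes are Boolean combinations of a finite set $\Kb$ of marked products over $\Gs$. By Lemma~\ref{lem:pairs}(1), some $\Gs$-morphism $\beta$ onto a group $G$ recognizes all factors of these products. Inserting a word of $\beta\inv(1_G)$ anywhere in a word $w_0a_1w_1\cdots a_nw_n$ modifies one $w_i$ and preserves its image under $\beta$. Hence $\veps$ is an anchor of every member of $\Kb$, and Proposition~\ref{prop:nec} gives~\eqref{eq:g}.

Conversely, assume~\eqref{eq:g} and let $\beta:A^*\to G$ be given by Lemma~\ref{lem:pairs}(3). Take the automaton with set of states $G$, initial state $1_G$, and transitions $(g,a,g\beta(a))$ for $g\in G$ and $a\in A$. With all guards equal to $1_M$, it is $I$-guarded. At every state, the labels of the loops form the language $L=\beta\inv(1_G)\in\Gs$. So each $\up\pi$ is a marked product $La_1L\cdots a_nL$ over $\Gs$, and Proposition~\ref{prop:suf} shows that $\alpha$ is a $\bpol{\Gs}$-morphism.
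\end{proof}

\section{Well-suited extensions}\label{sec:gp}

For $\bpol{\Gs^+}$, the guards have to be images of nonempty words. We first build a suitable automaton.

\subsection{Preliminaries}

Let $\alpha:A^*\to M$ be a surjective morphism, let $S=\alpha(A^+)$, and let $\beta:A^*\to G$ be a $\Gs$-morphism onto a group.

\begin{proposition}\label{prop:auto}
There is an $E(S)$-guarded automaton such that $\up\pi\in\pol{\Gs^+}$ for every run~$\pi$.
\end{proposition}

\begin{proof}
Let $m=|M|$. Let $C$ be the set of words $c$ with $1\leq|c|\leq m$ such that $\alpha(c)e_c=\alpha(c)$ for some $e_c\in E(S)$, which we fix. A word of length $m$ has two distinct prefixes $u$ and $uv$ with the same image under $\alpha$, and then $uv\in C$, as witnessed by $\alpha(v)^\omega$. Therefore,
\begin{equation}\label{eq:blocks}
\text{every word has the form $c_1\cdots c_ju$, with $j\geq0$, $c_1,\dots,c_j\in C$ and $|u|<m$.}
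\end{equation}
The states are the pairs $(g,c)\in G\times C$, with guard $e_c$, together with the initial state $(1_G,\veps)$ and a sink $\bot$, both with guard $1_M$. From each state $(g,c)$, including the initial one, there are transitions
\[
\begin{array}{ll}
(g,c)\xrightarrow{\ w\ }(g\beta(w),d)&\text{for all $d\in C$ and $w\in A^*d$ with $|w|<2m$},\\[2pt]
(g,c)\xrightarrow{\ w\ }\bot&\text{for all $w\in A^*$ with $|w|<m$}.
\end{array}
\]
Condition~(a) follows from~\eqref{eq:blocks}, and~(b) from the choice of the guards. There is no nonempty loop at the initial state or at $\bot$. The label of a nonempty loop at $(g,c)\in G\times C$ has image $1_G$ and ends with $c$. In particular, (c) holds.

Conversely, let $zc$ be a word with $\beta(zc)=1_G$, and write $z=c_1\cdots c_ju$ as in~\eqref{eq:blocks}. Then $c_1,\dots,c_j,uc$ label the successive transitions of a loop at $(g,c)$. Consequently,
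\[
L_{(g,c)}=\{\veps\}\cup H_c\,c,\qquad\text{where }H_c=\beta\inv\bigl(\beta(c)\inv\bigr)\in\Gs.
\]
By distributivity, each $\up\pi$ is a finite union of products of letters and languages $H_c$, in which every $H_c$ is followed by a letter. Adding factors $\{\veps\}$ where needed turns these into marked products over~$\Gs^+$.
\end{proof}

\subsection{Characterization}

Here is the second characterization of Place and Zeitoun~\cite[Section~4]{PZ22}.

\begin{theorem}\label{thm:gp}
For a prevariety of group languages $\Gs$, a surjective morphism $\alpha:A^*\to M$ with $S=\alpha(A^+)$ is a $\bpol{\Gs^+}$-morphism if and only if
\begin{equation}\label{eq:gp}
\begin{array}{c}
(eqfre)^{\omega}(esfte)^{\omega+1}=(eqfre)^{\omega}qft(esfte)^{\omega}\\[2pt]
\text{for all $e,f\in E(S)$, all $r,t\in M$ and all $\Gs$-pairs $(q,s)$.}
\end{array}
\end{equation}
\end{theorem}

\begin{proof}
Condition~\eqref{eq:gp} is~\eqref{eq:main} for $I=E(S)$.

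Let $\alpha$ be a $\bpol{\Gs^+}$-morphism. The languages it recognizes are Boolean combinations of a finite set $\Kb$ of marked products over $\Gs^+$, each with at most $n$ marked letters, say. Every factor of these products agrees on $A^+$ with a language of $\Gs$. Let $\beta:A^*\to G$ be a $\Gs$-morphism onto a group recognizing the latter languages. Given $e\in E(S)$, choose $c\in A^+$ with $\alpha(c)=e$, and let $h=c^{n+1}$. Then $\alpha(h)=e$. By Proposition~\ref{prop:nec}, it suffices to check that $h$ is an anchor of every $K\in\Kb$.

Let $w\in A^*h$ and $z=z'h$ with $\beta(z)=1_G$. Assume that $ww'\in K$, and fix a factorization of $ww'$ witnessing this. In the suffix $h$ of $w$, some copy of $c$ contains no marked letter. Say that it is the last copy of $c^i$ in $h=c^ic^j$. It lies inside a single factor, which is therefore nonempty. Inserting $c^jz'c^i$ just after this copy turns $ww'$ into $wzw'$. The inserted word is a conjugate of $z=z'c^ic^j$, so its image is $1_G$. The modified factor thus remains nonempty and keeps its image under $\beta$. Hence $wzw'\in K$.

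Conversely, assume~\eqref{eq:gp} and let $\beta$ be given by Lemma~\ref{lem:pairs}(3). Applying Proposition~\ref{prop:suf} to the automaton of Proposition~\ref{prop:auto} shows that $\alpha$ is a $\bpol{\Gs^+}$-morphism.
\end{proof}

\section{Conclusion}

Both characterizations follow from one statement about automata: under the equation, a loop that creates no new short subword does not change the value of a run.

The proof is also effective once $\beta$ is known. Let $N$ be the number of sequences of at most $2|M|$ transitions. The profiles of the prefixes of a run form a chain with at most $N$ members, so a reduced run has fewer than $N|Q|$ transitions. This bounds the length of the marked products that we use. The bound is exponential, whereas Kufleitner and Lauser~\cite{KL} obtain a quadratic one for dot-depth one. It would be interesting to know whether a finer choice of reduced runs gives bounds that are polynomial in $|M|$ and $|G|$ for every $\Gs$.

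\end{document}
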